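\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cch}{cch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Negative girth and the circular choosability of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a signed planar graph of negative girth at least $\ell\ge3$
has a circular $r$-coloring, for every $r\ge\frac{2\ell}{\ell-2}$, even when
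each vertex $v$ must take its color from an arbitrary list of measure
$\min\{r,\frac{2g(v)}{g(v)-2}\}$, where $g(v)$ is the length of a shortest
cycle through $v$. All edge inequalities can be made strict, so the case of
full lists is Naserasr's recent bound $\chi_c<\frac{2\ell}{\ell-2}$.

It follows that the circular choosability of the class of planar graphs of
girth at least $\ell$ is exactly $\frac{2\ell}{\ell-2}$, for every
$\ell\ge3$. In particular, the value for simple planar graphs is $6$. This
solves a problem of Mohar, for which the previous upper bound was $8$.

The proof combines an inequality for minimal covers of a torus, which we
derive from a lemma of Alon, Buci\'c and Davies, with a folding lemma that
respects local girths and a local form of Euler's inequality. The last
section treats tightness.
\end{abstract}

\section{Introduction and Definitions}\label{sec:intro}

A planar graph without short odd cycles can be colored on a circle of
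circumference close to $2$, and the same holds for a signed planar graph
without short negative cycles. The best known general bound is due to
Naserasr~\cite{Nas}: negative girth at least $\ell\ge3$ forces
$\chi_c<2\ell/(\ell-2)$. His proof develops work of Jafari~\cite{Jafari} on
circular flows, which rests on a method of Alon, Buci\'c and
Davies~\cite{ABD}. We strengthen Naserasr's theorem to a list coloring
theorem, in which the size of the list of a vertex depends only on the
circumference and on the shortest cycle through that vertex.

Circular list coloring was introduced by Mohar~\cite{Mohar} and
Zhu~\cite{Zhu}, and Mohar asked for the best bound for planar graphs. Havet,
Kang, M\"uller and Sereni~\cite{HKMS} showed that the answer lies between $6$
and $8$. For planar graphs of girth at least $\ell$ they gave the lower bound
$2+4/(\ell-2)$. As far as we know, a matching upper bound was not known for
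any $\ell$. Our theorem provides one for every $\ell$.

Graphs are finite, and they may have loops and parallel edges. A \emph{signed
graph} $\widehat G$ is a graph in which each edge is positive or negative. A
cycle is \emph{negative} if it has an odd number of negative edges, and
\emph{positive} otherwise. The \emph{negative girth} $g_-(\widehat G)$ is the
least length of a negative cycle. The \emph{local girth} $g(v)$ of a vertex is
the least length of a cycle of either sign through $v$. Both are $\infty$ when
there is no such cycle. An ordinary graph is regarded as a signed graph with
all edges negative, so that negative girth becomes odd girth.

For $r\ge2$, put $\cO_r=\R/r\Z$, and write $\|x\|_r$ for the distance from $x$
to $0$ on this circle. All subsets of a circle considered here are Lebesgue
measurable, and $|A|$ denotes the measure of $A$. Set $\varepsilon(e)=0$ for a
positive edge and $\varepsilon(e)=r/2$ for a negative edge. A \emph{circular
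$r$-coloring} of $\widehat G$ is a map $\phi:V(G)\to\cO_r$ with
\begin{equation}\label{eq:color}
 \|\phi(u)-\phi(v)-\varepsilon(e)\|_r\le\frac r2-1
 \qquad\text{for every edge }e=uv.
\end{equation}
On a negative edge this says that the two colors are at distance at least $1$.
The notion is that of Naserasr, Wang and Zhu~\cite{NWZ}, with the sign
convention of~\cite{Nas}. The \emph{circular chromatic number}
$\chi_c(\widehat G)$ is the infimum of those $r$ for which such a map exists.
\emph{Switching} at a vertex changes the signs of the nonloop edges at that
vertex. It preserves the signs of cycles, and it is compensated by adding
$r/2$ to the color of the vertex.

We call a coloring \emph{strict} if every inequality in~\eqref{eq:color} is
strict. A strict coloring remains a coloring when the circle is shrunk
slightly, so a strict $r$-coloring with $r>2$ gives $\chi_c(\widehat G)<r$.
Finally, put
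\[
 \tau(k)=\frac{2k}{k-2}\quad(2<k<\infty),\qquad
 \tau(\infty)=2,\qquad \tau(k)=\infty\quad(k\le2).
\]
This function is nonincreasing. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$ be an integer, let $\widehat G$ be a signed planar graph with
$g_-(\widehat G)\ge\ell$, and let $r\ge2\ell/(\ell-2)$. Suppose that each
vertex $v$ has a list $L(v)\subseteq\cO_r$ with
\[
 |L(v)|\ge\min\{r,\ \tau(g(v))\}.
\]
Then $\widehat G$ has a strict circular $r$-coloring $\phi$ with
$\phi(v)\in L(v)$ for every $v$.
\end{theorem}

Taking $r=2\ell/(\ell-2)$ and $L(v)=\cO_r$ gives the main theorem
of~\cite{Nas}. We do not lower the circumference in that theorem, and the
Jaeger--Zhang conjecture remains open; see Section~\ref{sec:circumference}.

The consequences for ordinary graphs are best stated with finitely many
colors. For positive integers $p\ge2q$, a \emph{$(p,q)$-coloring} is a map
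$c:V(G)\to\{0,\dots,p-1\}$ with $q\le|c(u)-c(v)|\le p-q$ on every edge. A graph
is \emph{circularly $t$-choosable} if, for all such $p,q$, it has a
$(p,q)$-coloring from any lists of at least $tq$ colors each. The
\emph{circular choosability} $\cch(G)$ is the infimum of these $t$.

\begin{corollary}\label{cor:discrete}
Let $G$ be a planar graph of odd girth at least $\ell\ge3$, and let
$p/q\ge2\ell/(\ell-2)$. If every vertex $v$ has a list of at least
$\min\{p,\,q\,\tau(g(v))\}$ colors, then $G$ has a $(p,q)$-coloring from these
lists.
\end{corollary}

\begin{corollary}\label{cor:girth}
For every integer $\ell\ge3$, every planar graph of girth at least $\ell$ is
circularly $\frac{2\ell}{\ell-2}$-choosable, and
\[
 \sup\{\cch(G): G\text{ planar of girth at least }\ell\}=\frac{2\ell}{\ell-2}.
\]
In particular, every simple planar graph is circularly $6$-choosable, and $6$
is best possible.
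\end{corollary}

The method also gives a bound for all graphs. The \emph{fractional arboricity}
$a_f(G)$ is the maximum of $|E(G[X])|/(|X|-1)$ over all sets $X$ of at least
two vertices.

\begin{theorem}\label{thm:arb}
Every loopless graph $G$ with at least one edge satisfies
$\cch(G)\le2a_f(G)$.
\end{theorem}

This contains two bounds of Zhu~\cite{Zhu} for simple graphs: $2k$ for
$k$-degenerate graphs, and $\Delta+1$ for graphs of maximum degree $\Delta$.

\section{Minimal covers of a torus}\label{sec:cover}

Write $\T=\R/\Z$. Given $a\in\Z^d$ and $F\subseteq\T$, the \emph{strip}
$(a,F)$ is the set $\{x\in\T^d:a\cdot x\in F\}$. A graph fails to be colorable
exactly when the strips forbidden by its edges and its lists cover a torus.
For a family of strips $(a_i,F_i)$ and a set $S$ of indices, let $\rk(S)$ be
the rank over $\R$ of $\{a_i:i\in S\}$, and let $\mu(S)=\sum_{i\in S}|F_i|$.

\begin{theorem}\label{thm:cover}
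If finitely many strips $(a_i,F_i)$, $i\in I$, cover $\T^d$, and no proper
subfamily does, then $\mu(I)\ge\rk(I)$.
\end{theorem}

We need two lemmas. The first is due to Alon, Buci\'c and
Davies~\cite[Lemma~7]{ABD}, in the form quoted in~\cite[Section~2]{Jafari}.
For completeness we prove it by their lattice-coset method, following the
presentation of the graph case in~\cite[Section~3]{Nas}.

\begin{lemma}[Alon, Buci\'c and Davies]\label{lem:abd}
Suppose that $a_1,\dots,a_m\in\Z^d$ can be partitioned into $K$ bases of
$\R^d$. For every $c\in\R^m$ there is $x\in\R^d$ such that
\[
 \dist(a_j\cdot x-c_j,\Z)\ge\frac1{2K}\qquad(1\le j\le m).
\]
\end{lemma}

\begin{proof}
Let $A$ be the matrix with rows $a_j$. For $\theta\in\R^m$, let $D$ be the
diagonal matrix with entries $\exp\theta_j$, and give $\R^m$ the inner product
$y^{\mathsf T}Dz$. The orthogonal projection onto the image of $A$ is
$\Pi=A(A^{\mathsf T}DA)^{-1}A^{\mathsf T}D$. Denote its diagonal entries by
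$p_j$.

Among the vectors $h=Ax-c-z$ with $x\in\R^d$ and $z\in(\Z+\frac12)^m$, choose
one of least norm. Since $A$ is integral, we may restrict $x$ to $[0,1]^d$, so
the minimum exists. Minimality in $x$ gives $\Pi h=0$. If $\mathbf e_j$ is the
$j$th standard basis vector, then $h\pm(\mathbf e_j-\Pi\mathbf e_j)$ are
vectors of the same form. Comparing squared norms gives
\[
 0\le(\pm2h_j+1-p_j)\exp\theta_j .
\]
Hence $|h_j|\le(1-p_j)/2$, and so $\dist(a_j\cdot x-c_j,\Z)\ge p_j/2$.

It remains to choose $\theta$. The function
\[
 \Psi(\theta)=\log\det(A^{\mathsf T}DA)-\frac1K\sum_j\theta_j
\]
has partial derivatives $p_j-1/K$. Let $J$ index one of the $K$ bases. The
determinant of this basis is a nonzero integer, so the Cauchy--Binet formula
gives $\log\det(A^{\mathsf T}DA)\ge\sum_{j\in J}\theta_j$. Averaging over the
bases shows that $\Psi\ge0$. Thus, for every $\eta>0$, the function
$\Psi(\theta)+\eta(1+\sum_j\theta_j^2)^{1/2}$ attains a minimum. At that point
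$|p_j-1/K|\le\eta$ for every $j$. Let $\eta\to0$, and take a limit point of the
resulting vectors $x\in[0,1]^d$.
\end{proof}

Lemma~\ref{lem:abd} allows a vector to be repeated with unrelated shifts.
Jafari~\cite[Section~2]{Jafari} uses equally spaced shifts to exclude one long
arc. We use arbitrary shifts to exclude an arbitrary set.

\begin{lemma}\label{lem:avoid}
If a finite family of strips satisfies $\mu(S)<\rk(S)$ for every nonempty set
$S$ of indices, then it does not cover $\T^d$.
\end{lemma}

\begin{proof}
Suppose that it does. Choose numbers $\alpha_i>|F_i|$ with
$\sum_{i\in S}\alpha_i\le\rk(S)$ for every $S$. Enlarge $F_i$ to an open set of
measure less than $\alpha_i\le1$. This set is a disjoint union of open arcs.
By compactness of $\T^d$, we still have a cover after keeping only finitely
many of these arcs. For a large integer $K$, the arcs kept for the index $i$
are covered by at most $K\alpha_i$ open arcs of length $1/K$.

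Take one copy of $a_i$ for each of these short arcs. The size of any subfamily
of the copies is at most $K$ times its rank. Edmonds's matroid partition
theorem~\cite{Edmonds} says that such a family can be partitioned into $K$
linearly independent sets. Extend each of them to a basis by integer vectors.
Now apply Lemma~\ref{lem:abd}, taking $c_j$ to be the center of the
corresponding arc, and $c_j=0$ for an added vector. The resulting point avoids
all the short arcs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose that $\mu(I)<\rk(I)$. Among the sets $S\subseteq I$ maximizing
$\mu(S)-\rk(S)$, choose an inclusion-maximal one. The empty set gives the value
$0$, so $S\ne I$. Hence some point $x_0$ lies in no strip indexed by $S$.

Let $M$ be an integer matrix whose $d'$ columns form a basis of the space
$\{x:a_i\cdot x=0\text{ for all }i\in S\}$. For every $y\in\T^{d'}$, the point
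$x_0+My$ also avoids the strips indexed by $S$. Therefore the strips
\[
 (M^{\mathsf T}a_i,\ F_i-a_i\cdot x_0)\qquad(i\in I\setminus S)
\]
cover $\T^{d'}$. For a nonempty set $T\subseteq I\setminus S$, the vectors
$M^{\mathsf T}a_i$ with $i\in T$ have rank $\rk(S\cup T)-\rk(S)$. By the choice
of $S$, this exceeds $\mu(T)$. This contradicts Lemma~\ref{lem:avoid}.
\end{proof}

We use the theorem in the following form.

\begin{corollary}\label{cor:critical}
Let $H$ be a connected loopless oriented graph on $n$ vertices. Give each
vertex a list $L(v)\subseteq\cO_r$, and each edge a set $F_e\subseteq\cO_r$ of
measure $w(e)$. Call a map $\phi$ \emph{valid} if $\phi(v)\in L(v)$ for every
vertex and $\phi(u)-\phi(v)\notin F_e$ for every edge $e=uv$. Suppose that $H$
has no valid map, but $H-e$ has one for every edge $e$. Then either
\[
 \sum_e w(e)\ge\sum_v|L(v)|,
 \qquad\text{or}\qquad
 n\ge2\ \text{ and }\ \sum_e w(e)\ge r(n-1).
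\]
\end{corollary}

\begin{proof}
Scale the circle by $1/r$. Each edge forbids a strip in $\T^n$, and so does the
complement of each list. These strips cover $\T^n$. A minimal subcover contains
all the edge strips, and since $H$ is connected, these have rank $n-1$. If the
subcover also contains a list strip, then its rank is $n$, and
Theorem~\ref{thm:cover} gives $\sum_ew(e)+\sum_v(r-|L(v)|)\ge rn$. Otherwise
$H$ has an edge, and the theorem gives the second alternative.
\end{proof}

\section{Folding and counting}\label{sec:fold}

Short positive cycles can make a planar graph too dense for
Corollary~\ref{cor:critical} to be useful. We fold short faces away, without
shortening the negative cycles or the cycles that determine the list sizes.
Throughout this section $r>2$ is fixed, and $\ell\ge3$ is the least integer
with $\tau(\ell)\le r$.

\subsection{Admissible graphs}

Let $H$ be a loopless signed planar graph in which every edge has a length
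$\lambda(e)\in\{\frac12,1\}$. We speak of \emph{half} and \emph{whole} edges
accordingly. Half edges play the role of the doubled edges of the dual graph
in~\cite{Nas}. The length $\lambda(Z)$ of a set of edges is the sum of their
lengths, and a cycle is \emph{short} if its length is less than $\ell$.
Suppose also that each vertex has a value $t(v)\in[2,r]$, and call $v$
\emph{restricted} if $t(v)<r$. We say that $H$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every cycle has integer length;
\item[(A2)] every short cycle is positive and consists of half edges;
\item[(A3)] every edge incident with a restricted vertex is whole;
\item[(A4)] every cycle $C$ through a restricted vertex $v$ satisfies
 $\tau(\lambda(C))\le t(v)$.
\end{enumerate}
Subgraphs of admissible graphs are admissible, and switching preserves
admissibility.

\subsection{Folding a short face}

\begin{lemma}\label{lem:fold}
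Let $H$ be simple and admissible. Suppose that, in some plane embedding of a
$2$-connected block $B$ of $H$, a face is bounded by a short cycle $C$. Then
$C$ has consecutive edges $xy,yz$ with the following property. Switch at $z$,
if necessary, to give them the same sign; delete $yz$; and identify $x$ with
$z$, giving the new vertex the value $r$. The resulting graph is admissible.
\end{lemma}

\begin{proof}
For an edge $e$ of $B$, let $g(e)$ be the least length of a cycle through $e$.
If $e$ is whole, then $g(e)\ge\ell$ by (A2). For $Z\subseteq E(B)$, define the
integer $\rho(Z)$ to be the largest of the following numbers:
\begin{itemize}
\item $0$;
\item $\ell$, if $Z$ has an odd number of negative edges;
\item $g(e)$, for each whole edge $e\in Z$.
\end{itemize}
Directly from this definition,
\begin{equation}\label{eq:ultra}
 \rho(Z\sd Z')\le\max\{\rho(Z),\rho(Z')\}.
\end{equation}
Call $Z$ \emph{even} if it is an edge-disjoint union of cycles. In that case
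$\lambda(Z)$ is an integer and $\lambda(Z)\ge\rho(Z)$. An even set is
\emph{tight} if equality holds.

\medskip\noindent
\emph{Claim.} There are two consecutive edges of $C$ such that no tight set
contains both.

\smallskip\noindent
\emph{Proof of the claim.} Let $f$ be the face bounded by $C$. Let
$e_1,\dots,e_k$ be the edges of $C$ in order, and let $f_i\ne f$ be the other
face at $e_i$. For a set $X$ of faces with $f\notin X$, let $\partial X$
consist of the edges having a face of $X$ on exactly one side. The sets
$\partial X$ are precisely the even sets, and $e_i\in\partial X$ if and only if
$f_i\in X$. Write $d(X)=\lambda(\partial X)$ and $\rho(X)=\rho(\partial X)$, and
call $X$ tight if $\partial X$ is tight.

We first show that if $X$ and $Y$ are tight and share some $f_i$, then
$X\cup Y$ is tight. We have
\[
 X=(X\cap Y)\sd(X\setminus Y)=(X\cup Y)\sd(Y\setminus X),
\]
and the same identities hold with $X$ and $Y$ exchanged. Among the four sets
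$X\cap Y$, $X\cup Y$, $X\setminus Y$ and $Y\setminus X$, choose one minimizing
$\rho$. If it is $X\cap Y$ or $X\cup Y$, then~\eqref{eq:ultra} gives
\[
 d(X)+d(Y)=\rho(X)+\rho(Y)\le\rho(X\setminus Y)+\rho(Y\setminus X)
 \le d(X\setminus Y)+d(Y\setminus X).
\]
But $e_i$ separates a face in $X\cap Y$ from a face outside $X\cup Y$, so
counting edges gives
$d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X)+2\lambda(e_i)$. Hence the chosen
set is $X\setminus Y$ or $Y\setminus X$. Now~\eqref{eq:ultra} and the
submodularity of $d$ give
\[
 d(X)+d(Y)\le\rho(X\cap Y)+\rho(X\cup Y)
 \le d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).
\]
Thus $X\cup Y$ is tight.

If the claim fails, then for each $i<k$ some tight set of faces contains $f_i$
and $f_{i+1}$. Taking successive unions, we obtain a tight even set
$Z\supseteq E(C)$. By (A2), the even set $Z\setminus E(C)$ has the same value
of $\rho$ as $Z$. Its length is smaller than $\lambda(Z)=\rho(Z)$, which is
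impossible. \hfill$\diamond$

\medskip
Let $xy,yz$ be given by the claim, and let $H'$ be the graph in the statement.
The identification can be made inside $f$, and the other blocks are attached
at single vertices, so $H'$ is planar. By (A2) and (A3), neither $x$ nor $z$ is
restricted, and (A3) holds in $H'$.

Every cycle of $H'$ that is not a cycle of $H$ comes from an $x$--$z$ path $P$
avoiding the edge $yz$. This path lies in $B$. The set
$Z=E(P)\sd\{xy,yz\}$ is even. After the switching it satisfies
$\rho(Z)=\rho(E(P))$, because $xy$ and $yz$ are half edges of the same sign. If
$xy\in E(P)$, then $\lambda(P)=\lambda(Z)$. Otherwise $Z$ contains both edges,
so it is not tight, and $\lambda(P)=\lambda(Z)-1\ge\rho(Z)$. In both cases
$\lambda(P)$ is an integer and
\[
 \lambda(P)\ge\rho(E(P)).
\]
This gives (A1) and (A2), which together also exclude loops. If $P$ passes
through a restricted vertex $v$, then it contains a whole edge $e$ at $v$. Thus
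$\tau(\lambda(P))\le\tau(g(e))\le t(v)$, which is (A4).
\end{proof}

Folding lemmas that preserve odd girth and negative girth are due to
Klostermeyer and Zhang~\cite{KZ} and to Naserasr, Rollov\'a and
Sopena~\cite{NRS}. A dual splitting lemma is used in~\cite{Nas}. Local girths
are dual to local edge-connectivities, and the uncrossing above is of the kind
used to prove the splitting theorems of Lov\'asz and Mader; see
Frank~\cite{Frank}.

\subsection{A local Euler inequality}

Give each edge the weight
\[
 w(e)=r-\lambda(e)(r-2).
\]
Thus $w(e)<r$ for every edge, and $w(e)=2$ for a whole edge.

\begin{lemma}\label{lem:count}
Let $H$ be a connected simple admissible graph. Suppose that each
$2$-connected block of $H$ has a plane embedding in which no face is bounded by
a short cycle. Then $\sum_ew(e)<\sum_vt(v)$. If $H$ has at least two vertices,
then also $\sum_ew(e)<r(|V(H)|-1)$.
\end{lemma}

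\begin{proof}
Let $B$ be a block with $n\ge2$ vertices and total edge weight $w(B)$, and let
$x\in V(B)$. We show that
\begin{equation}\label{eq:block}
 w(B)\le\sum_{v\in V(B)\setminus\{x\}}t(v)
 \qquad\text{and}\qquad w(B)<r(n-1).
\end{equation}
The lemma follows by fixing a root of $H$ and summing over the blocks, with $x$
the vertex of each block nearest to the root.

If $B$ is a single edge $xy$, then $w(B)<r$, and $w(B)=2\le t(y)$ when $y$ is
restricted. So assume that $B$ is $2$-connected. Let it have $m$ edges, of
which $m_0$ are half edges, and let $k_f\ge\ell$ be the length of the face $f$.
There are $m-n+2$ faces, and $\sum_fk_f=2\lambda(E(B))=2m-m_0$. Consequently
\begin{align}
 \sum_f(k_f-2)&=2n-m_0-4,\label{eq:euler}\\
 w(B)&=r(n-2)-\sum_f\frac{k_f-2}{2}\,\bigl(r-\tau(k_f)\bigr).\label{eq:weight}
\end{align}
Since $\tau(k_f)\le r$, the second inequality in~\eqref{eq:block} follows.

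We claim that every set $W\subseteq V(B)\setminus\{x\}$ of restricted vertices
satisfies
\begin{equation}\label{eq:local}
 \sum_{f\text{ incident with }W}(k_f-2)\ge2|W|-2.
\end{equation}
The plane graph $B-W$ has $n'=n-|W|\ge1$ vertices, and by (A3) it contains all
the half edges. These edges form a simple planar graph, which is bipartite by
(A1). Hence $m_0\le2n'-2$. If every face of $B$ is incident with $W$,
then~\eqref{eq:local} follows from~\eqref{eq:euler}.

Otherwise $B-W$ contains a cycle. The boundary of each of its faces then
contains a cycle, and so has length at least $2$, by (A1) and simplicity. As
usual, a bridge counts twice in the length of a face. Euler's formula shows, as
in~\eqref{eq:euler}, that the sum of $k_f-2$ over the faces of $B-W$ is at most
$2n'-m_0-4$. The terms are nonnegative, and the faces of $B$ not incident with
$W$ are among these faces. Subtracting from~\eqref{eq:euler}, we see that the
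left side of~\eqref{eq:local} is at least $2|W|$. This proves the claim.

For $0<s<r$, apply~\eqref{eq:local} to
$W_s=\{v\in V(B)\setminus\{x\}:t(v)<s\}$. By (A4), every face incident with
$W_s$ has $\tau(k_f)<s$. Therefore
\[
 \sum_{f:\ \tau(k_f)<s}\frac{k_f-2}{2}\ge|W_s|-1.
\]
Integrating over $0<s<r$ gives
\[
 \sum_f\frac{k_f-2}{2}\,\bigl(r-\tau(k_f)\bigr)
 \ge\sum_{v\in V(B)\setminus\{x\}}\bigl(r-t(v)\bigr)-r
 =r(n-2)-\sum_{v\in V(B)\setminus\{x\}}t(v).
\]
Together with~\eqref{eq:weight}, this is the first inequality
in~\eqref{eq:block}.
\end{proof}

\section{Proof of the coloring theorem}\label{sec:proof}

We first color admissible graphs, with $r$ and $\ell$ as in
Section~\ref{sec:fold}.

\begin{theorem}\label{thm:admissible}
Let $H$ be admissible, with lists $L(v)\subseteq\cO_r$ satisfying
$|L(v)|\ge t(v)$. There is a map $\phi$ with $\phi(v)\in L(v)$ for every vertex
and
\begin{equation}\label{eq:weighted}
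 \|\phi(u)-\phi(v)-\varepsilon(e)\|_r<\lambda(e)\Bigl(\frac r2-1\Bigr)
 \qquad\text{for every edge }e=uv.
\end{equation}
\end{theorem}

\begin{proof}
Take a counterexample with $|V(H)|+|E(H)|$ least. Then $H$ is connected, and
$H-e$ has a suitable map for every edge $e$. Two parallel edges would form a
short cycle. By (A2) they would be half edges of the same sign, and would
impose the same condition. Hence $H$ is simple.

Embed each $2$-connected block in the plane. Suppose that some face is bounded
by a short cycle, and fold it by Lemma~\ref{lem:fold}. If we switch at $z$, we
translate $L(z)$ by $r/2$. The vertices $x$ and $z$ are not restricted, so
$L(x)\cap L(z)$ has measure $r$. Give this list to the new vertex. The folded
graph has a suitable map by minimality. Giving the color of the new vertex to
both $x$ and $z$ also satisfies the deleted edge $yz$, since it has the same
sign and length as $xy$. Undoing the switching, we obtain a suitable map for
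$H$, a contradiction.

Thus Lemma~\ref{lem:count} applies to $H$. Condition~\eqref{eq:weighted}
forbids a set of differences of measure $r-\lambda(e)(r-2)=w(e)$. The lemma
therefore excludes both alternatives of Corollary~\ref{cor:critical}, which is
the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may decrease $\ell$ to the least integer with $\tau(\ell)\le r$. Put
$t(v)=\min\{r,\tau(g(v))\}$. A restricted vertex has $\tau(g(v))<r$, and so it
lies on no short cycle. All loops are positive and satisfy~\eqref{eq:color}
strictly, so we delete them.

Keep every edge with a restricted end as a whole edge. Replace every other edge
by a path of two half edges, one positive and one with the original sign. Each
new vertex receives the value $r$ and the list $\cO_r$. The lengths and signs
of cycles are unchanged, and all edges of short cycles have been subdivided.
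Hence the new graph is admissible.

Take the map given by Theorem~\ref{thm:admissible}, and restrict it to $V(G)$.
On a whole edge, \eqref{eq:weighted} is the strict form of~\eqref{eq:color}. On
a subdivided edge, the strict form follows from the triangle inequality.
\end{proof}

\section{Circular choosability consequences}\label{sec:choos}

We pass to finitely many colors by the usual rounding. Given lists in
$\{0,\dots,p-1\}$, put $r=p/q$ and replace each color $i$ by the arc
$[i/q,(i+1)/q)$. A list of $s$ colors becomes a set of measure $s/q$. If
$\phi:V(G)\to[0,r)$ is a circular $r$-coloring from these sets, then
$c(v)=\lfloor q\phi(v)\rfloor$ is a $(p,q)$-coloring from the original lists.

Corollary~\ref{cor:discrete} now follows from Theorem~\ref{thm:main}. So does
the upper bound in Corollary~\ref{cor:girth}, because the existence of a list
with at least $q\tau(\ell)$ colors forces $p/q\ge\tau(\ell)$. The lower bound
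is proved in Section~\ref{sec:lists}.

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Let $t>2a_f(G)\ge2$, and consider lists of measure at least $t$ in $\cO_r$, so
that $r\ge t$. If $G$ has no circular $r$-coloring from these lists, take a
minimal subgraph $H$ without one. It is connected, and it has $n\ge2$ vertices.
Each edge forbids a set of differences of measure $2$. Either alternative of
Corollary~\ref{cor:critical} gives $2|E(H)|\ge t(n-1)$, contrary to the choice
of $t$. Rounding shows that $G$ is circularly $t$-choosable.
\end{proof}

For example, let $G$ be a simple graph on a surface of Euler genus
$\gamma\ge1$. A subgraph with $n\ge3$ vertices and $m$ edges has
$2m/(n-1)\le\min\{n,\,6+6(\gamma-1)/(n-1)\}$. Theorem~\ref{thm:arb} therefore
gives the Heawood-type bound
\[
 \cch(G)\le\frac{7+\sqrt{1+24\gamma}}2 .
\]
Since $\cch\ge\chi_c$, it is attained by $K_6$ on the projective plane and by
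$K_7$ on the torus.

\section{Tightness}\label{sec:tight}

One family of graphs serves both parts of this section. Write $\ell=2a+b$ with
$a\ge1$ and $b\in\{1,2\}$. Take vertices $u,v,x_1,\dots,x_N$. Join each $x_i$
to $u$ and to $v$ by paths of length $a$, and join $x_i$ to $x_{i+1}$ by a path
of length $b$. The resulting plane graph $H_N$ has $2(N-1)$ bounded faces, all
of length $\ell$. Its outer face contains $u$ and $v$, and has length
$4a\ge\ell$. Any number of copies of $H_N$, glued at $u$ and at $v$, form a
planar graph of girth at least $\ell$.

\subsection{The size of the lists}\label{sec:lists}

We show that for every $t<\tau(\ell)$ some planar graph of girth at least
$\ell$ is not circularly $t$-choosable. This completes the proof of
Corollary~\ref{cor:girth}. It also shows that, for each integer $k\ge3$, the
list size $\tau(k)$ in Theorem~\ref{thm:main} cannot be replaced by a smaller
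constant. The bound is due to Havet, Kang, M\"uller and Sereni~\cite{HKMS}, and
we include a proof for completeness. It uses a fact about trees; see Raspaud
and Zhu~\cite{RZ} for an exact result.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree, and let $q\ge1$ and $s(x)$, $x\in V(T)$, be integers with
$\sum_xs(x)\le2q|E(T)|$. There are finite lists of integers, with at least
$s(x)$ elements at each vertex $x$, such that every choice from the lists gives
some two adjacent vertices values differing by less than $q$.
\end{lemma}

\begin{proof}
If some $s(x)\le0$, give $x$ the empty list. This covers the one-vertex tree.
Otherwise let $y$ be a leaf with neighbor $x$. If $s(y)\ge2q$, apply induction
to $T-y$. If $s(y)<2q$, apply induction to $T-y$ with $s(x)$ decreased by
$2q-s(y)$. Then give $y$ an interval of $s(y)$ integers, far from the list of
$x$. Exactly $2q-s(y)$ integers are at distance less than $q$ from every
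element of this interval. Add them to the list of $x$; none of them can be
used.
\end{proof}

The graph $T=H_N-\{u,v\}$ is a tree with $N(\ell-2)-b+1$ vertices, and
$|E(H_N)|=|E(T)|+2N=N\ell-b$. Since $t<\tau(\ell)$, we can choose $N$ with
$t|V(T)|<2|E(H_N)|$. For large $q$, the integer $s=\lceil tq\rceil$ then
satisfies
\[
 s|V(T)|-2N(2q-1)\le2q|E(T)|.
\]
Let $j(x)$ be the number of neighbors of $x$ in $\{u,v\}$, and apply
Lemma~\ref{lem:tree} with $s(x)=s-(2q-1)j(x)$. For large $p$, translate the
resulting lists together into $\{0,\dots,p-1\}$. Give $u$ and $v$ intervals of
$s$ colors, far from each other and from these lists.

For each pair of colors $(c_u,c_v)\in L(u)\times L(v)$, take one copy of $H_N$,
and glue all copies at $u$ and at $v$. In the copy for $(c_u,c_v)$, add to the
list of each neighbor of $u$ the $2q-1$ colors at distance less than $q$ from
$c_u$, and do the same for $v$. Every list now has at least $s\ge tq$ colors.
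Whichever colors $u$ and $v$ receive, the added colors are unavailable in the
corresponding copy, and its tree cannot be colored.

\subsection{The circumference}\label{sec:circumference}

When $4$ divides $\ell$, the condition $r\ge2\ell/(\ell-2)$ in
Theorem~\ref{thm:main} is optimal even for full
lists~\cite[Section~7]{Nas}. For the other values of $\ell$ we do not know
whether it is optimal. In particular, we do not settle the Jaeger--Zhang
conjecture, that every planar graph of odd girth at least $4k+1$ maps to
$C_{2k+1}$. Corollary~\ref{cor:discrete} gives this for odd girth $4k+3$, as
in~\cite{Nas}.

Corollary~\ref{cor:critical} uses only the measures of the forbidden sets. Any
improvement of the circumference must also use their positions, as the
following count shows. It is analogous to the necessity part of Jafari's
criterion for strongly connected modular orientations~\cite{Jafari}.

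Let $2<r<\tau(\ell)$ and $c=r/2-1$, so that $\ell c<r$, and fix
$0<\eta<r-\ell c$. Orient $H_N$, and allow the shifts $\varepsilon(e)$
in~\eqref{eq:color} to be arbitrary points of $\cO_r$. As usual, a value is
negated when its edge is traversed backwards. The bounded faces give a basis of
the integer cycle space, so we can choose shifts with clockwise sum
$\ell c+\eta$ around each of them. A coloring would give real numbers
$h(xy)\in[-c,c]$ congruent to $\phi(x)-\phi(y)-\varepsilon(xy)$ modulo $r$.
Around a bounded face, their sum is at least $-\ell c$ and is congruent to
$-\ell c-\eta$. It is therefore at least $r-\ell c-\eta>0$. Adding over the
bounded faces leaves only the edges of the outer face, and gives
\[
 2(N-1)(r-\ell c-\eta)\le4ac.
\]
This fails for large $N$. Thus, with arbitrary shifts, planar graphs of girth
$\ell$ require circumference $2\ell/(\ell-2)$, for every $\ell\ge3$.

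\begingroup
\small\raggedright
\endgroup
\end{document}
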